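\documentclass[a4paper,12pt,leqno]{article}
\usepackage[top=1.05in,bottom=1.05in,left=1.35in,right=1.35in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\EXC}{\mathrm{EXC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\title{The Expressive Power of Positive Monadic Existential Second Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
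Fagin, Stockmeyer and Vardi conjectured that graph connectivity is not definable in monadic existential second order logic, $\ESO[1]$, even with arbitrary built-in relations. We prove this for all sentences in which the edge relation occurs only positively. The result still holds when counting quantifiers are added, and when negated edge atoms are allowed on all but a constant fraction of the pairs of vertices. For unrestricted sentences the conjecture remains open.

The proof gives an optimal trade-off between guessing and verifying: after guessing $b$ bits, the monotone formula depth of connectivity on $n$ vertices is $\Theta(\log n\cdot\log(2+n\log n/b))$. It follows that Lyndon's positivity theorem holds for $\ESO[k]$ and an $m$-ary relation over finite models if and only if $m\leq k$. Finally we characterize $k$-ary exclusion logic on the level of formulas and compare it with the negative and the downwards closed parts of $\ESO[k]$.

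\medskip
Keywords: monadic NP, built-in relations, connectivity, monotone formulas, exclusion logic, expressive power.
\end{abstract}

\section{Introduction}

\emph{Existential second order logic}, ESO, captures NP over finite models. Its fragment $\ESO[k]$ allows the quantification of relations of arity at most $k$. The fragment $\ESO[1]$, also called \emph{monadic NP}, has long been a testing ground for lower bound methods. These fragments also arise in team semantics: R\"onnholm \cite{Ron16} has shown that \emph{$k$-ary exclusion logic}, $\EXC[k]$, is equivalent with $\ESO[k]$ on the level of sentences.

Fagin \cite{Fag75} proved that connectivity is not definable in $\ESO[1]$. To bring such results closer to computation, one gives the sentence access to \emph{built-in relations}, which depend only on the size of the universe. Fagin, Stockmeyer and Vardi \cite{FSV95} extended the lower bound to built-in relations of moderate degree, and conjectured that it holds for all built-in relations. Schwentick proved the conjecture for a linear order \cite{Sch96} and for relations of degree $n^{o(1)}$ \cite{Sch95}. Kreidler and Seese \cite{KS98} proved it for relations that exclude a minor. All these results restrict the built-in relations, and none of them covers built-in addition. Ajtai's lower bound for the parity of the number of edges \cite{Ajt83} does allow arbitrary built-in relations. However, it relies on that property being sensitive to far more than $n$ edges.

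In this paper we leave the built-in relations arbitrary and restrict the use of negation instead. Connectivity is preserved when edges are added, and its usual ESO-definitions use the edge relation only positively. We will show that no such definition is monadic (Theorem~\ref{the:logic}). We may even allow counting quantifiers, and negated edge atoms on, say, 99 percent of the pairs of vertices. We do not settle the conjecture for sentences that may negate all edge atoms.

A positive $\ESO[1]$-sentence gives a disjunction of $2^{O(n)}$ monotone formulas of depth $O(\log n)$. Karchmer and Wigderson \cite{KW90} proved that a single monotone formula for $s$-$t$ connectivity needs depth $\Omega(\log^2 n)$. Superlogarithmic bounds for connectivity itself are due to Yao \cite{Yao94} and to Goldmann and H\aa stad \cite{GH98}, and Raz and Wigderson \cite{RW89} allowed some negated variables. These theorems do not apply to a disjunction of exponentially many formulas. For instance, the paths used in \cite{KW90} are so short that a whole path can be guessed with $o(n)$ bits. We have to deal with a formula that accepts only a $2^{-O(n)}$ fraction of the Hamiltonian paths. Such a family can be an error-correcting code, in which every short piece of a path is determined by the rest.

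Our main theorem (Theorem~\ref{the:main}) gives a lower bound for such formulas. It determines, up to a constant factor, how much any number of guessed bits can help (Theorem~\ref{the:tradeoff}). In particular, a monotone verifier of logarithmic depth needs $\Omega(n\log n)$ guessed bits, as many as are needed for writing down a spanning tree. Zhang \cite{Zha26} has recently proved the same bound for nondeterministic two-party communication. There the edges are divided between two players, so the model is a different one.

The proof descends in the formula as in \cite{KW90} and uses two further known tools. The first is the passage to a homogeneous subfamily, as in lifting theorems \cite{GLMWZ16} and spread approximations \cite{KZ24}. The second is the use of hypercontractivity to show that a large set of colourings says little about random pairs of vertices, as in \cite{GKKRW08}. Our key observation is that they can be combined so that removing $\Theta(\log n)$ levels from the formula only doubles the homogeneity parameter.

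The lower bound also applies to $s$-$t$ connectivity, which \emph{is} definable in $\ESO[1]$. This has consequences for the relationship between monotonicity and positivity. Lyndon's theorem fails for first order logic over finite models \cite{AG87,Kup23}, but it holds for ESO \cite{Ste94}. Dually, Kontinen and V\"a\"an\"anen \cite{KV09} identify the downwards closed ESO-properties of teams with those defined by sentences that are negative in the team. We determine exactly when these translations can preserve the arity. We also give a normal form for $\EXC[k]$ on the level of formulas, whose expressive power was left open in \cite{Ron16}.

The paper is organized as follows. Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:lemmas} two lemmas on paths and cuts. The main results are proved in Section~\ref{sec:main}. Higher arities and exclusion logic are treated in Section~\ref{sec:arity}.

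\section{Preliminaries}\label{sec:prelim}

All models are finite and all logarithms are to base $2$. We write $[n]:=\{1,\dots,n\}$.

\subsection{Positive sentences and built-in relations}

First order formulas are built from literals with $\wedge$, $\vee$, $\exists$ and $\forall$. A formula is \emph{positive in $R$} if it has no literals $\neg R\,\vec t$, and \emph{negative in $R$} if it has no literals $R\,\vec t$. An $\ESO[k]$-sentence has the form $\exists P_1\dots\exists P_q\,\delta$, where $\delta$ is first order and the arities of the $P_i$ are at most $k$. There is no restriction on how the $P_i$ occur.

For \emph{built-in relations} we fix finitely many additional relation symbols and, for each $n$, an arbitrary interpretation for them on $[n]$. A sentence defines a property with these built-in relations if it does so on all models with a universe of the form $[n]$. On such models we may also use \emph{counting quantifiers}: $\exists^{\geq y}x\,\varphi$ says that at least $y$ values of $x$ satisfy $\varphi$.

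Graphs are undirected, have the edge relation $E$, and have two distinguished vertices $s$ and $t$.

\begin{definition}
A property of graphs is a \emph{connectivity property} if it holds for every Hamiltonian path with the endpoints $s$ and $t$, and fails for every graph in which $s$ and $t$ lie in different components.
\end{definition}

Connectivity, $s$-$t$ connectivity and the existence of a Hamiltonian path are all connectivity properties.

\begin{example}\label{ex:basic}
(a) With a built-in order, connectivity is defined by the sentence
\[
\exists f\,\exists r\,\forall x\,\bigl(x=r\vee\exists y\,(Exy\wedge f(y)<f(x))\bigr).
\]
It is positive in $E$, but it quantifies a unary function, that is, about $n\log n$ bits.

(b) As observed by Kanellakis (see \cite{AF90}), $s$-$t$ connectivity is definable in $\ESO[1]$. Assuming $s\neq t$, we say that there is a set $P$ containing $s$ and $t$, such that both have exactly one neighbour in $P$ and all other members of $P$ have exactly two. A shortest path gives such a set. Conversely, the component of $s$ inside $P$ is a path, which can only end in $t$. This sentence is not positive in $E$.
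\end{example}

\subsection{Monotone formulas}

A \emph{monotone formula} is a binary tree with $\wedge$ or $\vee$ at the inner nodes, and Boolean variables or constants at the leaves. For graphs there is a variable $x_{uv}=x_{vu}$ for each pair of distinct vertices.

\begin{lemma}\label{lem:translation}
Let $\delta$ be a first order sentence with counting quantifiers that is positive in $R$. Fix any interpretation of all the other symbols on $[n]$. Then the truth of $\delta$, as a function of $R$, is computed by a monotone formula of depth $O(\log n)$. The constant depends only on $\delta$.
\end{lemma}

\begin{proof}
Replace the literals without $R$ by their truth values, and replace each quantifier by a threshold function of $n$ arguments. By Valiant \cite{Val84}, threshold functions have monotone formulas of depth $O(\log n)$.
\end{proof}

We also need the Bonami--Beckner inequality (see \cite[Chapter 9]{ODo14}). It states that $\sum_{T\subseteq[m]}\rho^{|T|}\hat g(T)^2\leq\|g\|_{1+\rho}^2$ for all $g:\{-1,1\}^m\to\mathbb{R}$ and $0\leq\rho\leq1$, with respect to the uniform measure.

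\begin{proposition}\label{pro:hyper}
Let $D\geq1$ and let $B\subseteq\{-1,1\}^m$ have at least $2^{m-D}$ elements. For $T\subseteq[m]$ let $\beta(T):=\E_{c\in B}\prod_{i\in T}c_i$. Then $\sum_{|T|=j}\beta(T)^2\leq4D^j$ for every $j$.
\end{proposition}

\begin{proof}
Let $\alpha:=|B|/2^m$, $g:=1_B/\alpha$ and $\rho:=1/D$. Then $\hat g=\beta$ and $\|g\|_{1+\rho}^2=\alpha^{-2\rho/(1+\rho)}\leq2^{2D\rho}=4$.
\end{proof}

\subsection{Exclusion logic}

This subsection is needed only in Section~\ref{sec:arity}. A \emph{team} $X$ is a set of assignments with a common domain, and $X(\vec t\,)$ is the set of values of the tuple $\vec t$ in $X$. A literal is true in $X$ if all its assignments satisfy it. Conjunction has its usual meaning. A disjunction is true if $X$ is a union of two teams satisfying the respective disjuncts. The quantifier $\exists x$ extends each assignment with some nonempty set of values for $x$, and $\forall x$ extends it with all values.

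The logic $\EXC[k]$ of Galliani \cite{Gal12} adds the atoms $\vec t_1\mid\vec t_2$ for tuples of length at most $k$. Such an atom is true in $X$ if $X(\vec t_1)\cap X(\vec t_2)=\emptyset$. We use two facts recalled in \cite{Ron16}. First order formulas are \emph{flat}: they are true in a team if and only if all its assignments satisfy them. Moreover, $\EXC[k]$ can define the disjunction $\varphi\sqcup\psi$, which is true in $X$ if $\varphi$ or $\psi$ is true in $X$.

\section{Useful lemmas on paths and cuts}\label{sec:lemmas}

Fix a set $V$ of $n$ vertices. From now on a \emph{path} means a directed Hamiltonian path on $V$, identified with its set of $n-1$ arcs. There are $n!$ paths. When a path is given to a formula, the directions are forgotten. A \emph{colouring} is a function $c:V\to\{-1,1\}$. The graph $K_c$ consists of all pairs of vertices that have the same colour.

A \emph{partial path} is a subset $F$ of some path. It divides $V$ into $n-|F|$ components, which we call \emph{fragments}. An \emph{extension} of $F$ is a set $S$ of arcs, disjoint from $F$, such that $F\cup S$ is a partial path. We write
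\begin{align*}
\cP_F&:=\{G\mid G\text{ is a path and }F\subseteq G\},\\
\cC_F&:=\{c\mid c\text{ is constant on each fragment of }F\}.
\end{align*}
The members of $\cP_F$ correspond bijectively to the orderings of the fragments, and the members of $\cC_F$ to the colourings of the fragments. For a set $A$ of paths and a set $B$ of colourings we define the densities
\[
d(A\mid F):=\frac{|A\cap\cP_F|}{|\cP_F|}\qquad\text{and}\qquad d(B\mid F):=\frac{|B\cap\cC_F|}{|\cC_F|}.
\]

\subsection{Homogeneous sets of paths}

\begin{definition}
Let $\lambda>0$. A nonempty set $A\subseteq\cP_F$ is \emph{$\lambda$-homogeneous over $F$} if $d(A\mid F\cup S)\leq2^{\lambda|S|}d(A\mid F)$ for every extension $S$ of $F$.
\end{definition}

Equivalently, for every extension $S$ we have
\begin{equation}\label{eq:hom}
\Pr_{G\in A}[S\subseteq G]\leq2^{\lambda|S|}\Pr_{G\in\cP_F}[S\subseteq G].
\end{equation}
Homogeneity can always be achieved by fixing more arcs.

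\begin{lemma}\label{lem:restore}
Let $A\subseteq\cP_F$ be nonempty and let $\lambda>0$. There is an extension $S$ of $F$ such that $d(A\mid F\cup S)\geq2^{\lambda|S|}d(A\mid F)$ and $A\cap\cP_{F\cup S}$ is $\lambda$-homogeneous over $F\cup S$.
\end{lemma}

\begin{proof}
Choose $S$ so that $2^{-\lambda|S|}d(A\mid F\cup S)$ is maximal. Comparing $S$ with the empty extension gives the first claim. Comparing it with the extensions containing $S$ gives the second.
\end{proof}

\subsection{Safe paths}

When we fix new arcs, we want to keep many colourings in which these arcs are monochromatic. We have no control over which arcs Lemma~\ref{lem:restore} chooses. We therefore need paths for which every small choice is harmless.

\begin{definition}
Let $B\subseteq\cC_F$ be nonempty and let $\ell\geq1$ be an integer. A path $G\in\cP_F$ is \emph{$\ell$-safe for $B$} if $d(B\mid F\cup S)\geq\frac12d(B\mid F)$ for all $S\subseteq G\setminus F$ with $|S|\leq\ell$.
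\end{definition}

\begin{lemma}\label{lem:safe}
Suppose that $F$ has $m$ fragments and that $A$ is $\lambda$-homogeneous over $F$. Let $B\subseteq\cC_F$ satisfy $d(B\mid F)\geq2^{-D}$, where $D\geq1$. Then the fraction of the paths in $A$ that are not $\ell$-safe for $B$ is at most
\[
2^{\lambda\ell+9}\,\ell^4D^2/m.
\]
\end{lemma}

\begin{proof}
Let $\theta:=16\ell^4D^2/m$. We may assume that $\theta\leq\frac12$, since otherwise the bound exceeds $1$. In particular $4\ell\leq m$.

Identify $\cC_F$ with $\{-1,1\}^m$, and define $\beta(T)$ for sets $T$ of fragments as in Proposition~\ref{pro:hyper}. For an extension $U$ of $F$, let $\partial U$ be the set of fragments that are incident with exactly one arc of $U$. For $G\in\cP_F$ we define
\[
Z(G):=\sum_{U\subseteq G\setminus F,\ 1\leq|U|\leq\ell}(2\ell)^{|\partial U|}\,\beta(\partial U)^2.
\]

We first show that $G$ is $\ell$-safe if $Z(G)\leq\frac14$. Let $S\subseteq G\setminus F$ and $|S|\leq\ell$. Since $|\cC_{F\cup S}|=2^{-|S|}|\cC_F|$, we have
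\[
\frac{d(B\mid F\cup S)}{d(B\mid F)}=\E_{c\in B}\prod_{(u,v)\in S}\bigl(1+c(u)c(v)\bigr)=1+\sum_{\emptyset\neq U\subseteq S}\beta(\partial U).
\]
The arcs of $G\setminus F$ join the fragments into a line. Hence distinct nonempty sets $U\subseteq S$ have distinct nonempty sets $\partial U$ of even size. All of them lie among the at most $2\ell$ fragments incident with $S$. Therefore
\[
\sum_{\emptyset\neq U\subseteq S}(2\ell)^{-|\partial U|}\leq\sum_{j\geq1}\binom{2\ell}{2j}(2\ell)^{-2j}\leq\sum_{j\geq1}\frac1{(2j)!}<1.
\]
By the Cauchy--Schwarz inequality, $\bigl|\sum_{\emptyset\neq U\subseteq S}\beta(\partial U)\bigr|\leq\sqrt{Z(G)}\leq\frac12$. Thus the ratio above is at least $\frac12$.

We then estimate $Z(G)$ for a uniformly random $G\in\cP_F$, that is, for a random ordering of the fragments. Number the arcs of $G\setminus F$ along the path as $1,\dots,m-1$. Consider a set $I$ of at most $\ell$ such positions that consists of $j$ maximal intervals. There are at most $\binom mj\ell^j$ such sets, as we may choose the starting points and the lengths of the intervals. Let $U$ be the set of arcs in the positions $I$. Then $\partial U$ consists of the fragments in $2j$ fixed places of the ordering, so it is a uniformly random set of $2j$ fragments. By Proposition~\ref{pro:hyper},
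\[
\E_{G\in\cP_F}Z(G)\leq\sum_{j=1}^{\ell}\binom mj\ell^j\cdot(2\ell)^{2j}\cdot\frac{4D^{2j}}{\binom m{2j}}.
\]
For $j\leq\ell\leq m/4$ we have
\[
\binom mj\Big/\binom m{2j}=\frac{(2j)!}{j!}\cdot\frac{(m-2j)!}{(m-j)!}\leq\Bigl(\frac{2j}{m/2}\Bigr)^j\leq\Bigl(\frac{4\ell}m\Bigr)^j.
\]
Hence $\E_{G\in\cP_F}Z(G)\leq4\sum_{j\geq1}\theta^j\leq8\theta$.

Finally, $Z$ is a linear combination, with nonnegative coefficients, of the indicator functions of the events $U\subseteq G$ with $|U|\leq\ell$. So \eqref{eq:hom} gives $\E_{G\in A}Z(G)\leq2^{\lambda\ell}\cdot8\theta$. By Markov's inequality, $Z(G)>\frac14$ holds for at most a fraction $2^{\lambda\ell}\cdot32\theta$ of $A$, which is the claimed bound.
\end{proof}

\section{The expressive power of positive $\ESO[1]$}\label{sec:main}

In this section we first prove the lower bound for monotone formulas. Then we show that it is optimal and apply it to $\ESO[1]$.

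\subsection{Formulas that accept few paths}

The idea is as follows. A set of paths of density $2^{-b}$ becomes $(2b/n)$-homogeneous after fixing at most half of the arcs. We then descend in the formula in stages of $\Theta(\log n)$ steps. In each stage the homogeneity parameter doubles, and we cannot meet a leaf until it has grown to $\Theta(\log n)$.

\begin{theorem}\label{the:main}
The following holds for all sufficiently large $n$ and all $b\geq n^{9/10}$. Let $f$ be a monotone formula that accepts at least $2^{-b}n!$ paths from $s$ to $t$ and rejects $K_c$ whenever $c(s)\neq c(t)$. Then the depth of $f$ is at least
\[
\Bigl\lfloor\frac{\log n}4\Bigr\rfloor\cdot\log\frac{n\log n}{8b}.
\]
\end{theorem}

\begin{proof}
We may assume that $8b\leq n\log n$. We write
\[
h:=\Bigl\lfloor\frac{\log n}4\Bigr\rfloor,\qquad\lambda_i:=2^i\cdot\frac{2b}n,\qquad\ell_i:=\Bigl\lfloor\frac{h+1}{\lambda_i}\Bigr\rfloor,\qquad D:=\log^2n.
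\]
Let $r$ be the least $i\geq0$ for which $\lambda_i>h+1$. Then
\[
r>\log\frac{h+1}{\lambda_0}\geq\log\frac{n\log n}{8b}.
\]
Since $b\geq n^{9/10}$ and $n$ is large, we have $r\leq\log n$, and $1\leq\ell_i\leq n^{1/10}\log n$ for all $i<r$. It suffices to prove the following claim for $i=r$.

\begin{claim}
For each $i\leq r$ there are a subformula $g$ at distance $ih$ from the root of $f$, a partial path $F$, and sets $A\subseteq\cP_F$ and $B\subseteq\cC_F$ such that:
\begin{enumerate}
\item $g$ accepts every path in $A$ and rejects $K_c$ for every $c\in B$;
\item $A$ is $\lambda_i$-homogeneous over $F$;
\item $d(B\mid F)\geq2^{-1-i(h+1)}$;
\item $|F|\leq n/2+\sum_{j<i}\ell_j$.
\end{enumerate}
\end{claim}

We use induction on $i$. For $i=0$ let $g:=f$. Apply Lemma~\ref{lem:restore}, with the empty partial path and $\lambda_0$, to the set of paths from $s$ to $t$ that $f$ accepts. We obtain a partial path $F$ and a set $A$ that is $\lambda_0$-homogeneous over $F$, with $1\geq d(A\mid F)\geq2^{\lambda_0|F|-b}$. Hence $|F|\leq b/\lambda_0=n/2$. As $F$ is a proper subset of a path from $s$ to $t$, these two vertices lie in different fragments. So $B:=\{c\in\cC_F\mid c(s)\neq c(t)\}$ has density $\frac12$.

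Suppose then that $g,F,A,B$ satisfy the claim for some $i<r$. Write $\lambda:=\lambda_i$ and $\ell:=\ell_i$. By condition 4, the number $m$ of fragments is at least $n/4$.

\medskip\noindent\emph{Descending in the formula.}
If $g$ is a disjunction, both disjuncts reject $K_c$ for all $c\in B$, and one of them accepts at least half of $A$. If $g$ is a conjunction, both conjuncts accept all of $A$, and one of them rejects $K_c$ for at least half of the $c\in B$. We descend in this way for $h$ steps, or until we meet a leaf. We obtain a subformula $g'$ and sets $A'\subseteq A$ and $B'\subseteq B$ that satisfy condition 1, with
\[
|A'|\geq2^{-h}|A|\qquad\text{and}\qquad d(B'\mid F)\geq2^{-(i+1)(h+1)}\geq2^{-D}.
\]

\noindent\emph{Removing the unsafe paths.}
Apply Lemma~\ref{lem:safe} to $A$ and $B'$. Since $\lambda\ell\leq h+1$, the fraction of paths in $A$ that are not $\ell$-safe for $B'$ is at most
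\[
2^{h+10}\cdot n^{2/5}\log^8n\cdot\frac4n\leq2^{-h-1}.
\]
The inequality holds for large $n$ because $2^{2h}\leq n^{1/2}$. Hence the set $A''$ of paths in $A'$ that are $\ell$-safe for $B'$ satisfies $|A''|\geq2^{-h-1}|A|$.

\medskip\noindent\emph{The subformula $g'$ is not a leaf.}
It is not a constant, since $A'$ and $B'$ are nonempty. Suppose that it is a variable $x_{uv}$. Then $c(u)\neq c(v)$ for all $c\in B'$. Take any $G\in A''$. It contains an arc $e$ between $u$ and $v$, and $e\notin F$ because $B'\subseteq\cC_F$. Since $\ell\geq1$, the safety of $G$ gives $d(B'\mid F\cup\{e\})>0$. So some $c\in B'$ has $c(u)=c(v)$, a contradiction. In particular we did descend $h$ steps.

\medskip\noindent\emph{Restoring homogeneity.}
Apply Lemma~\ref{lem:restore} to $A''$ with the parameter $2\lambda=\lambda_{i+1}$, and let $S$ be the resulting extension. By the homogeneity of $A$,
\begin{align*}
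2^{2\lambda|S|}d(A''\mid F)&\leq d(A''\mid F\cup S)\leq d(A\mid F\cup S)\\
&\leq2^{\lambda|S|}d(A\mid F)\leq2^{\lambda|S|+h+1}d(A''\mid F).
\end{align*}
Therefore $|S|\leq\ell$. The set $A''\cap\cP_{F\cup S}$ is nonempty, so $S$ is contained in a path that is $\ell$-safe for $B'$. Thus
\[
d(B'\mid F\cup S)\geq\tfrac12d(B'\mid F)\geq2^{-1-(i+1)(h+1)}.
\]
Now $g'$, $F\cup S$, $A''\cap\cP_{F\cup S}$ and $B'\cap\cC_{F\cup S}$ satisfy the claim for $i+1$.
\end{proof}

\subsection{The trade-off between guessing and verifying}

A verifier that may guess $b$ bits is a disjunction of at most $2^b$ formulas, one for each guess. The formulas may depend on the guess in an arbitrary way.

\begin{theorem}\label{the:tradeoff}
Let $Q$ be connectivity or $s$-$t$ connectivity, and let $b\geq1$. The least $d$ such that $Q$, on graphs with $n$ vertices, is a disjunction of at most $2^b$ monotone formulas of depth at most $d$ is
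\[
\Theta\Bigl(\log n\cdot\log\Bigl(2+\frac{n\log n}b\Bigr)\Bigr).
\]
The constants are absolute, and the lower bound holds for every connectivity property.
\end{theorem}

\begin{proof}
Write $z:=n\log n/b$. In any such disjunction, every formula rejects all graphs in which $s$ and $t$ are disconnected. One of the formulas accepts at least $2^{-b}(n-2)!\geq2^{-b-2\log n}n!$ paths from $s$ to $t$. It must contain all $n-1$ variables of such a path, since otherwise it would accept the path with one edge removed. So $d\geq\log(n-1)$, which suffices when $z\leq2^{10}$. When $z>2^{10}$, we apply Theorem~\ref{the:main} with $2\max\{b,n^{9/10}\}$ in place of $b$. For large $n$ this gives
\[
d\geq\Bigl\lfloor\frac{\log n}4\Bigr\rfloor\cdot\log\min\{z/16,\,n^{1/10}\}=\Omega(\log n\cdot\log(2+z)).
\]

For the upper bound, let $\Delta_j(u,v)$ say that the distance between $u$ and $v$ is at most $2^j$. The recursion $\Delta_{j+1}(u,v)=\bigvee_w(\Delta_j(u,w)\wedge\Delta_j(w,v))$ gives monotone formulas of depth $O(j\log n)$. Taking $j=\lceil\log n\rceil$ settles the case $b<2\log n$.

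Otherwise let $p:=\min\{n,\lfloor b/\log n\rfloor-1\}$ and $j:=\lceil\log(2n/p)\rceil$. Then $j=O(\log(2+z))$. We guess vertices $v_0,\dots,v_p$, which takes at most $b$ bits, and check $\Delta_j(v_{i-1},v_i)$ for each $i$. For $s$-$t$ connectivity we also require that $v_0=s$ and $v_p=t$. For connectivity we check instead that every vertex $u$ satisfies $\Delta_j(u,v_i)$ for some $i$. These tests clearly imply $Q$. Conversely, suitable vertices can be picked at intervals of at most $2^j$ steps along a shortest walk from $s$ to $t$, or along a walk of length less than $2n$ that visits all vertices.
\end{proof}

Thus $O(n)$ guessed bits reduce the depth to $\Theta(\log n\log\log n)$ but no further, and depth $O(\log n)$ requires $\Omega(n\log n)$ bits.

\subsection{Connectivity with arbitrary built-in relations}

Let $N$ be a binary built-in relation. We say that a sentence \emph{negates $E$ only on $N$} if all its negated edge atoms occur in subformulas of the form $Nxy\wedge\neg Exy$. A pair $\{u,v\}$ of distinct vertices is \emph{free} if neither $(u,v)$ nor $(v,u)$ is in $N$. Positive sentences are covered by the case $N=\emptyset$.

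\begin{theorem}\label{the:logic}
Fix arbitrary built-in relations, including $N$. Suppose that for some $\varepsilon>0$ and infinitely many $n$ there are at least $\varepsilon n^2$ free pairs. Then no connectivity property is defined by an $\ESO[1]$-sentence that negates $E$ only on $N$, even if counting quantifiers are allowed.
\end{theorem}

\begin{proof}
Suppose that $\exists P_1\dots\exists P_q\,\delta$ is such a sentence. Let $n$ be large and have at least $\varepsilon n^2$ free pairs. Let $H$ be the graph of free pairs on $[n]\setminus\{s,t\}$. It has at least $\varepsilon n^2/2$ edges, and hence a subgraph of minimum degree at least $\varepsilon n/2$.

Let $p:=\lfloor\varepsilon n/4\rfloor$. By choosing the vertices one by one, we find at least $p^p\geq p!$ sequences of $p$ distinct vertices in which consecutive vertices are adjacent in $H$. At least $2^{-n}n^{-2}p!$ of them have the same vertex set $U$, the same first vertex $s'$ and the same last vertex $t'$. Let $A$ be the set of these sequences, regarded as paths on $U$.

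Let $W$ consist of the edge $\{t',t\}$ and of a fixed line from $s$ to $s'$ through exactly the vertices of $[n]\setminus(U\cup\{t\})$. For a graph $G$ on $U$, let $G^*$ be the graph on $[n]$ with the edges $(G\cap H)\cup W$. If $G\in A$, then $G^*$ is a Hamiltonian path from $s$ to $t$. If $G=K_c$ and $c(s')\neq c(t')$, then $s$ and $t$ are disconnected in $G^*$.

Hence some interpretation of $P_1,\dots,P_q$ makes $\delta$ true in $G^*$ for at least $2^{-qn}|A|$ paths $G\in A$. Fix this interpretation. The graph $G^*$ depends on $G$ only on free pairs, so each instance of $Nxy\wedge\neg Exy$ has a truth value that is independent of $G$. As in Lemma~\ref{lem:translation}, the truth of $\delta$ in $G^*$ is then computed from $G$ by a monotone formula of depth $O(\log n)$.

This formula satisfies the assumptions of Theorem~\ref{the:main} on the vertex set $U$, with $s'$, $t'$ and $b=(q+1)n+2\log n=O(p)$. So its depth is $\Omega(\log p\log\log p)$. Since $p=\Theta(n)$, this is a contradiction for large $n$.
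\end{proof}

\begin{corollary}\label{cor:positive}
Connectivity, $s$-$t$ connectivity, directed reachability and the existence of a Hamiltonian path are not definable by $\ESO[1]$-sentences that are positive in $E$, even with counting quantifiers and arbitrary built-in relations.
\end{corollary}

For directed reachability it suffices to consider symmetric edge relations. Note also that by Theorem~\ref{the:logic}, any counterexample to the conjecture of \cite{FSV95} must apply negation to all but $o(n^2)$ of the pairs.

\section{Higher arities and the level of formulas}\label{sec:arity}

In this section $R$ is an $m$-ary relation symbol, $k\geq1$, and the vocabulary contains the constant symbols $s$ and $t$.

\subsection{Monotone and positive sentences of $\ESO[k]$}

A property is \emph{monotone in $R$} if it is preserved when tuples are added to $R$.

\begin{theorem}\label{the:lyndon}
If $m\leq k$, every $\ESO[k]$-definable property that is monotone in $R$ is defined by an $\ESO[k]$-sentence that is positive in $R$. If $m>k$, this fails, even if the positive sentence may use counting quantifiers and arbitrary built-in relations.
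\end{theorem}

\begin{proof}
If $m\leq k$ and $\Phi(R)$ is monotone, it is equivalent with
\[
\exists R'\,\bigl(\forall\vec x\,(\neg R'\vec x\vee R\,\vec x)\wedge\Phi(R')\bigr).
\]

Let then $m>k$. For a $(k-1)$-tuple $\vec a$, let $G_{\vec a}$ be the graph in which distinct $u$ and $v$ are adjacent if $R\,\vec a\,u\,v\dots v$ or $R\,\vec a\,v\,u\dots u$ holds. Let $Q_{k,m}$ be the property that $s$ and $t$ are connected in $G_{\vec a}$ for every $\vec a$. It is monotone in $R$. It is also definable in $\ESO[k]$, since one $k$-ary relation can hold the set of Example~\ref{ex:basic}(b) for each $\vec a$.

Suppose that $Q_{k,m}$ is defined by a sentence that is positive in $R$ and quantifies $q$ relations of arity at most $k$. Let the universe be $[n]$, let $s\neq t$, and write $J:=n^{k-1}$. We represent a family $(G_{\vec a})$ of graphs by the relation that consists of the tuples $\vec a\,u\,v\dots v$ for which $\{u,v\}\in G_{\vec a}$.

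There are $((n-2)!)^J$ families in which each $G_{\vec a}$ is a path from $s$ to $t$, and there are at most $2^{qnJ}$ interpretations of the quantified relations. So one interpretation makes the first order part true for at least $(2^{-qn}(n-2)!)^J$ of these families. Consequently, for some $\vec a$, at least $2^{-qn}(n-2)!$ different paths occur as $G_{\vec a}$ in them.

Fix this interpretation and this $\vec a$, and make all the other graphs complete. Lemma~\ref{lem:translation} gives a monotone formula of depth $O(\log n)$ in the edges of $G_{\vec a}$. By positivity it accepts all the paths found above, and it rejects $K_c$ whenever $c(s)\neq c(t)$. For large $n$ this contradicts Theorem~\ref{the:main} with $b=qn+2\log n$.
\end{proof}

\subsection{The expressive power of $\EXC[k]$-formulas}

A team $X$ for the variables $\vec x=x_1\dots x_m$ is represented by the relation $R=X(\vec x)$. A formula with its free variables among $\vec x$ thus defines a class of pairs $(\cM,R)$. The first half of the following proof is the translation of \cite{Ron15}.

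\begin{proposition}\label{pro:normal}
A class of pairs $(\cM,R)$ is defined by an $\EXC[k]$-formula if and only if it is defined by an $\ESO[k]$-sentence
\begin{equation}\label{eq:normal}
\exists P_1\dots\exists P_q\,\forall\vec x\,(\neg R\,\vec x\vee\psi),
\end{equation}
where $\psi$ is first order and does not contain $R$.
\end{proposition}

\begin{proof}
Given an $\EXC[k]$-formula $\varphi$, let $\psi$ be obtained by replacing the $i$th occurrence $\vec t_1\mid\vec t_2$ of an exclusion atom by $P_i\vec t_1\wedge\neg P_i\vec t_2$. By induction, $\varphi$ is true in a team if and only if $\psi$ is true in it for some interpretation of the $P_i$. For atoms we can take $P_i=X(\vec t_1)$, and for the connectives we use that different occurrences have different symbols. Flatness now gives \eqref{eq:normal}.

Conversely, consider a sentence \eqref{eq:normal}. Each $P_i$ is empty, full or \emph{proper}, that is, neither of these. For each of the $3^q$ cases we construct a formula that implies \eqref{eq:normal}, and is true whenever \eqref{eq:normal} has witnesses of the given kinds. The $\sqcup$-disjunction of these formulas is then as required.

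Fix a case, and replace the atoms of the empty and the full relations by their truth values. Write the result in prenex form $\vec Q\vec y\,\theta$. For the $j$th occurrence of a literal $P_i\vec t$ or $\neg P_i\vec t$ in $\theta$, take a tuple $\vec w_j$ of fresh variables and replace the literal by $\vec w_j=\vec t$. Call the result $\theta'$, and let
\[
\varphi:=\vec Q\vec y\;\exists\vec w_1\exists\vec w_2\dots\Bigl(\theta'\wedge\bigwedge\vec w_j\mid\vec w_{j'}\Bigr),
\]
where $j$ ranges over the positive occurrences and $j'$ over the negative occurrences of the same symbol.

Suppose that $\varphi$ is true, and let $Y$ be the team obtained after the quantifiers. Let $P_i$ be the union of the sets $Y(\vec w_j)$ over the positive occurrences $j$ of $P_i$. By the exclusion atoms, the values $Y(\vec w_{j'})$ for its negative occurrences lie outside $P_i$. So in $Y$ each equation $\vec w_j=\vec t$ implies the literal that it replaced. Hence $\theta$ is true in $Y$, and \eqref{eq:normal} follows by flatness.

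Suppose then that \eqref{eq:normal} has witnesses of the given kinds. We evaluate $\vec Q\vec y$ so that $\theta$ becomes true. For an assignment that satisfies the $j$th literal, we give $\vec w_j$ the value of $\vec t$. Otherwise we give it a fixed tuple that lies inside $P_i$ if the occurrence is positive, and outside $P_i$ if it is negative. Such tuples exist because $P_i$ is proper. Now $\theta'$ and all the exclusion atoms are true.
\end{proof}

We compare three families of properties, all of which are required to hold when $R=\emptyset$:
\begin{itemize}
\item $\mathsf{Exc}(k,m)$: the properties defined by $\EXC[k]$-formulas;
\item $\mathsf{Neg}(k,m)$: those defined by $\ESO[k]$-sentences that are negative in $R$;
\item $\mathsf{Down}(k,m)$: those that are $\ESO[k]$-definable and preserved when tuples are removed from $R$.
\end{itemize}

\begin{theorem}
If $m\leq k$, these three families coincide. If $m>k$, then
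\[
\mathsf{Exc}(k,m)\subsetneq\mathsf{Neg}(k,m)\subsetneq\mathsf{Down}(k,m).
\]
\end{theorem}

\begin{proof}
The first inclusion follows from Proposition~\ref{pro:normal}, and the second is clear. If $m\leq k$ and $\exists\vec P\,\delta(R)$ defines a property in $\mathsf{Down}(k,m)$, it is equivalent with
\[
\exists R'\,\exists\vec P\,\forall\vec x\,\bigl(\neg R\,\vec x\vee(R'\vec x\wedge\delta(R'))\bigr),
\]
which has the form \eqref{eq:normal}.

Let $m>k$. The property that $x_{k+1}$ is a function of $x_1,\dots,x_k$ is defined by a first order sentence that is negative in $R$. On a model of size $n$ it has $n^{n^k}$ maximal relations $R$. A sentence \eqref{eq:normal} has at most $2^{qn^k}$ of them, one for each interpretation of the $P_i$. Hence the first inclusion is proper.

Finally, the property that the complement of $R$ has $Q_{k,m}$ belongs to $\mathsf{Down}(k,m)$. A definition that is negative in $R$ would give a positive definition of $Q_{k,m}$, contrary to the proof of Theorem~\ref{the:lyndon}.
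\end{proof}

\section{Conclusion}

We have determined how much guessing helps monotone formulas to verify connectivity. As a result, the conjecture of Fagin, Stockmeyer and Vardi holds for positive sentences, with no restriction on the built-in relations and with counting quantifiers added. The same lower bound shows that monotone and positive definability differ in $\ESO[k]$ exactly when the arity of the relation exceeds $k$. Together with a normal form, this locates $\EXC[k]$ on the level of formulas.

The full conjecture is still open. Our proof uses the dense graphs $K_c$ as negative instances, and a sentence with unrestricted negation can reject them at once by checking degrees. Example~\ref{ex:basic}(b) shows that this makes a real difference for $s$-$t$ connectivity. A proof of the full conjecture must therefore distinguish between the two connectivity problems, which Theorem~\ref{the:main} does not do.

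An intermediate question is whether Corollary~\ref{cor:positive} remains true when the first order part is only assumed to be monotone in $E$. In that case the guessed sets stay valid when edges are added, but the formula itself may contain negations.

\end{document}
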